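\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\I{\mathbb{I}}
\def\Lc{\mathcal{L}}
\def\Mc{\mathcal{M}}
\def\Oc{\mathcal{O}}
\def\Sc{\mathcal{S}}
\def\eps{\varepsilon}
\def\trans{^{\intercal}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Ergodicity of robust switching control:\\ a short proof by a two-point estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bayraktar, Cosso and Pham proved an ergodic theorem for the quasi variational inequalities of robust switching control, with dissipative and possibly degenerate dynamics. Their proof uses randomized controls and backward stochastic differential equations with constrained jumps. We give a short analytic proof of the full theorem. One doubling of variables yields an estimate from which the elliptic comparison principle, the Lipschitz bound uniform in the discount factor, and the long time limit all follow. The topological assumption on the control set is no longer needed.
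\end{abstract}

\section{Introduction}

This paper concerns the parabolic system of quasi variational inequalities
\begin{equation}\label{par}
\begin{cases}
\min\big\{\partial_t V-\inf_{u\in U}[\Lc^{i,u}V+f(x,i,u)],\ V-\Mc V\big\}=0
 &\text{on }(0,\infty)\times\R^d\times\I_m,\\
V(0,\cdot,\cdot)=g &\text{on }\R^d\times\I_m,
\end{cases}
\end{equation}
in which $\I_m=\{1,\dots,m\}$ is the set of regimes and
\[
\Lc^{i,u}v=b(x,i,u).D_xv+\tfrac12\tr\big(\sigma\sigma\trans(x,i,u)D_x^2v\big),
\qquad
\Mc v(\cdot,i)=\max_{j\ne i}\,[v(\cdot,j)-c(i,j)].
\]
Its solution is the value of a robust switching problem \cite{BCP16}. A controller collects the rewards $f$ and $g$ and pays $c(i,j)$ to move from regime $i$ to regime $j$, while an adverse player chooses $u\in U$. The problem with discount factor $\beta>0$ leads to the elliptic system
\begin{equation}\label{ell}
\min\Big\{\beta V^\beta-\inf_{u\in U}\big[\Lc^{i,u}V^\beta+f(x,i,u)\big],\ V^\beta-\Mc V^\beta\Big\}=0
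\quad\text{on }\R^d\times\I_m,
\end{equation}
and the long run average leads to the ergodic system for a pair $(\lambda,\phi)$, with $\lambda\in\R$:
\begin{equation}\label{erg}
\min\Big\{\lambda-\inf_{u\in U}\big[\Lc^{i,u}\phi+f(x,i,u)\big],\ \phi-\Mc\phi\Big\}=0
\quad\text{on }\R^d\times\I_m.
\end{equation}

Ergodic impulse control and ergodic switching were studied in \cite{LP86} and \cite{MPR90}. For a single Bellman equation we refer to \cite{AL98} and, under the dissipativity condition used here, to \cite{CFP16}. Bayraktar, Cosso and Pham \cite[Theorem 2.2]{BCP17} treated the fully nonlinear degenerate systems above. They showed that \eqref{erg} has a solution, and that both $V(T,\cdot,\cdot)/T$ and $\beta V^\beta$ converge to $\lambda$. We know of no other proof of their theorem.

Our goal is to prove it more simply. The difficulty is to bound the Lipschitz constant of $V^\beta$ independently of $\beta$. Dissipativity brings two trajectories together as long as they share a regime, but a feedback strategy may switch them at different times. To get around this, \cite{BCP17} penalizes the obstacle, randomizes both controls by Poisson measures, solves a constrained infinite horizon BSDE by a second penalization, and derives a dual game formula. Its other steps use the stochastic Perron method and the comparison theorem of \cite{BCP16}.

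We work with the equations only, and maximize $v(t,x,i)-w(s,y,i)$ minus a smooth function, for a subsolution $v$ and a supersolution $w$. The two points then share a regime by construction, so dissipativity applies. The outcome is the two-point estimate
\[
v(t,x,i)-w(t,y,i)\ \le\ \frac{L_2}{\gamma}|x-y|+Ce^{-\beta t}\big(1+|x|^2+|y|^2\big)
\]
for the parabolic system with discount factor $\beta\ge0$. Here $L_2$ is the Lipschitz constant of $f$ and $\gamma$ is the dissipativity rate. With $\beta=0$ it gives the long time limit. With $\beta>0$ and $t\to\infty$ it gives both the comparison principle for \eqref{ell} and the uniform Lipschitz bound. We quote only three general facts on scalar viscosity solutions from \cite{CIL92}, none of which involves switching or ergodicity.

The individual devices are known. For scalar equations with Ornstein--Uhlenbeck drift, Lipschitz bounds uniform in the discount factor were obtained analytically by Fujita, Ishii and Loreti \cite{FIL06} and by Chasseigne, Ley and Nguyen \cite{CLN17}. The link between doubling of variables and coupling of diffusions is discussed in \cite{PP11}. Choosing a regime by means of the no free loop condition is the standard step in comparison proofs for switching systems, see Ishii and Koike \cite{IK91}. Perron's method is due to Ishii \cite{I87}. For switching systems on a finite horizon, \cite{BJK10} and \cite{LOO17} combine it with continuous dependence estimates, whose constants depend on the horizon. The constant $L_2/\gamma$, the Lyapunov function $|x|^2$ and the final compactness argument already appear in \cite{BCP17}. Our contribution is to reduce the whole theorem to the one estimate above.

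Section \ref{S2} states the assumptions and the results. Section \ref{S3} proves the two-point estimate and the long time limit. Section \ref{S4} constructs $V^\beta$ and lets $\beta$ tend to zero. The Appendix states the facts quoted from \cite{CIL92}.

\section{Formulation of the problem and main results}\label{S2}

\subsection{Notation and assumptions}

The set $U\subset\R^q$ is nonempty and compact, $\|\cdot\|$ is the Frobenius norm, and $\Mc v=-\infty$ if $m=1$. The following conditions are in force throughout. All of them are among the hypotheses of \cite[Theorem 2.2]{BCP17}.

\medskip
\noindent{\bf (H1)} The maps $b,\sigma,f$, from $\R^d\times\I_m\times U$ to $\R^d$, $\R^{d\times d}$, $\R$ respectively, are continuous. They are Lipschitz in $x$, with constant $L_1$ for $b$ and $\sigma$ and constant $L_2$ for $f$. The function $g$ is continuous and $|g(x,i)|\le M_2(1+|x|^2)$.

\medskip
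\noindent{\bf (H2)} There is $\gamma>0$ such that, for all $x,y,i,u$,
\[
(x-y).\big(b(x,i,u)-b(y,i,u)\big)+\tfrac12\|\sigma(x,i,u)-\sigma(y,i,u)\|^2\ \le\ -\gamma|x-y|^2 .
\]

\noindent{\bf (H3)} The costs $c(i,j)$ are nonnegative constants with $c(i,i)=0$. There is no free loop: $c(i_1,i_2)+\dots+c(i_k,i_1)>0$ whenever $k\ge2$ and $i_1,\dots,i_k$ are distinct.

\medskip
We set $K=L_2/\gamma$, $\hat c=\max_{i,j}c(i,j)$ and
\[
H(x,i,p,X)=\min_{u\in U}\Big[b(x,i,u).p+\tfrac12\tr\big(\sigma\sigma\trans(x,i,u)X\big)+f(x,i,u)\Big].
\]
This function is continuous, and nondecreasing in $X$. A function $v(x,i)$ has \emph{quadratic growth} if $|v|\le C(1+|x|^2)$ for some $C$. A function $v(t,x,i)$ has \emph{polynomial growth} if, for each $T$, it satisfies $|v|\le C_T(1+|x|^{q_T})$ on $\{t\le T\}$ for some $C_T,q_T$.

All our systems have the form $\min\{F(z,i,v,Dv,D^2v),\,v-\Mc v\}=0$, where $z=x$ or $z=(t,x)$ ranges over an open set $\Oc$.

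\begin{Definition}
An upper (resp.\ lower) semicontinuous function $v\colon\Oc\times\I_m\to\R$ is a viscosity subsolution (resp.\ supersolution) if
\[
\min\big\{F(z,i,v(z,i),D\varphi(z),D^2\varphi(z)),\ v(z,i)-\Mc v(z,i)\big\}\le0\quad(\text{resp.}\ge0)
\]
whenever $\varphi\in C^2(\Oc)$ and $v(\cdot,i)-\varphi$ has a local maximum (resp.\ minimum) at $z$. A solution is a function with both properties. In the parabolic case, semicontinuity is required up to $t=0$.
\end{Definition}

As usual, global extrema give the same notion, because $\varphi$ can be modified away from $z$. We omit the word ``viscosity'' from now on.

\subsection{Main results}

\begin{Theorem}\label{T1}
For every $\beta>0$, system \eqref{ell} has exactly one solution $V^\beta$ with quadratic growth. For all $x,y,i,j$, it satisfies
\begin{equation}\label{bounds}
|V^\beta(x,i)-V^\beta(y,i)|\le K|x-y|,\quad
|V^\beta(x,i)-V^\beta(x,j)|\le\hat c,\quad
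|\beta V^\beta(0,i)|\le\gamma R,
\end{equation}
where $R$ does not depend on $\beta$.
\end{Theorem}

\begin{Theorem}[Bayraktar, Cosso and Pham]\label{T2}
\textup{(i)} Fix $i_0\in\I_m$. System \eqref{erg} has a solution $(\lambda,\phi)$, with $\phi$ Lipschitz in $x$ and $\phi(0,i_0)=0$, such that
\[
\lim_{\beta\to0^+}\beta V^\beta(x,i)=\lambda\qquad\text{for all }(x,i),
\]
and such that $V^{\beta_k}-V^{\beta_k}(0,i_0)\to\phi$ locally uniformly along some sequence $\beta_k\searrow0$.

\smallskip\noindent
\textup{(ii)} All solutions $(\lambda,\phi)$ of \eqref{erg} in which $\phi$ has quadratic growth have the same constant $\lambda$. If $V$ is a solution of \eqref{par} with polynomial growth, then
\[
\lim_{T\to\infty}\frac{V(T,x,i)}{T}=\lambda\qquad\text{for all }(x,i).
\]
\end{Theorem}

\begin{Remark}
Theorem \ref{T2} contains every assertion of \cite[Theorem 2.2]{BCP17}. There $V^\beta$ is the solution of \eqref{ell} with linear growth, which is ours by Theorem \ref{T1}, and $V$ is the solution of \eqref{par} with polynomial growth, constructed in \cite{BCP16} when $g\ge\Mc g$. Our proof applies to any such $V$ and uses neither its existence nor its uniqueness. Assumption (H$U$) of \cite{BCP17}, that the interior of $U$ is connected and dense in $U$, is dropped.
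\end{Remark}

\section{Long time asymptotics of the parabolic system}\label{S3}

\subsection{The two-point estimate}

Dissipativity is used only in the following lemma. For $\eps>0$, let $\rho_\eps(\xi)=\sqrt{\eps^2+|\xi|^2}$.

\begin{Lemma}
There is $R\ge0$ such that, for all $x,i,u$,
\begin{equation}\label{lyap}
\Lc^{i,u}|x|^2+|f(x,i,u)|\ \le\ \gamma\,(R-|x|^2).
\end{equation}
Moreover, write $\Delta b=b(x,i,u)-b(y,i,u)$, and define $\Delta\sigma$ and $\Delta f$ likewise. Then
\begin{equation}\label{contr}
K\Big[\Delta b.D\rho_\eps(x-y)+\tfrac12\tr\big(\Delta\sigma\,\Delta\sigma\trans D^2\rho_\eps(x-y)\big)\Big]+\Delta f\ \le\ L_2\eps .
\end{equation}
\end{Lemma}

\begin{proof}
We have $\Lc^{i,u}|x|^2=2x.b+\|\sigma\|^2$. By (H1), and (H2) with $y=0$, the left side of \eqref{lyap} is at most $-2\gamma|x|^2+C(1+|x|)$. This gives \eqref{lyap}.

Next let $\xi=x-y$. Since $D\rho_\eps=\xi/\rho_\eps$ and $D^2\rho_\eps\le I/\rho_\eps$, (H2) bounds the bracket in \eqref{contr} by
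\[
-\gamma|\xi|^2/\rho_\eps=-\gamma(\rho_\eps-\eps^2/\rho_\eps)\le-\gamma(|\xi|-\eps).
\]
We conclude using $K\gamma=L_2$ and $\Delta f\le L_2|\xi|$.
\end{proof}

\begin{Lemma}\label{Lobst}
A supersolution $w$ satisfies $w\ge\Mc w$ at every point of $\Oc\times\I_m$.
\end{Lemma}

\begin{proof}
Fix $(z,i)$, and let $z_k$ minimize $w(\cdot,i)+k|\cdot-z|^2$ over a small closed ball centered at $z$. Then $w(z_k,i)+k|z_k-z|^2\le w(z,i)$, so $z_k\to z$. For large $k$ the minimum is interior, and therefore $w(z,i)\ge w(z_k,i)\ge\Mc w(z_k,i)$. Let $k\to\infty$, using that $\Mc w$ is lower semicontinuous.
\end{proof}

To handle the three systems together, we consider for $\beta\ge0$
\begin{equation}\label{parb}
\min\big\{\partial_tv+\beta v-H(x,i,D_xv,D_x^2v),\ v-\Mc v\big\}=0\quad\text{on }(0,\infty)\times\R^d\times\I_m .
\end{equation}

\begin{Proposition}\label{Pkey}
Let $v$ be a subsolution and $w$ a supersolution of \eqref{parb}, both with polynomial growth. Suppose that $v(0,x,i)$ and $-w(0,x,i)$ are bounded above by $A(1+|x|^2)$, with $A\ge0$. Then, for all $t,x,y,i$,
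\begin{equation}\label{key}
v(t,x,i)-w(t,y,i)\ \le\ K|x-y|+Ae^{-\beta t}\big(2+2R+|x|^2+|y|^2\big).
\end{equation}
\end{Proposition}

\begin{proof}
\textbf{Step I.} \emph{The test function.} Fix $T,\eta>0$ and an integer $n\ge1$ such that $|v|+|w|\le C(1+|x|^2)^{n-1}$ for $t\le T$. As $b$ and $\sigma$ grow linearly, there is $\mu\ge0$ with $\Lc^{i,u}(1+|x|^2)^n\le\mu(1+|x|^2)^n$ for all $x,i,u$. For $0\le t<T$, set
\[
\psi(t,x)=Ae^{-\beta t}\big[1+R+e^{-\gamma t}(|x|^2-R)\big]+\eta e^{\mu t}(1+|x|^2)^n+\frac{\eta}{T-t}.
\]
The operator $\partial_t+\beta-\Lc^{i,u}$ is nonnegative on the first term by \eqref{lyap}, and on the second by the choice of $\mu$. Hence
\begin{equation}\label{strict}
\partial_t\psi+\beta\psi-\Lc^{i,u}\psi\ \ge\ \eta/T^2\qquad\text{for all }i,u.
\end{equation}
We claim that $v(t,x,i)-w(t,y,i)\le K|x-y|+\psi(t,x)+\psi(t,y)$ for $t<T$. Since $\eta$ and $T$ are arbitrary, this implies \eqref{key}.

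Suppose the claim is false, and put
\[
\varphi(t,x,s,y)=K\rho_\eps(x-y)+\psi(t,x)+\psi(s,y)+\frac{(t-s)^2}{\eps},\qquad
\Phi=v(t,x,i)-w(s,y,i)-\varphi .
\]
Then $\sup\Phi>0$ for all small $\eps$. The functions $v-\psi$ and $-w-\psi$ are upper semicontinuous, and tend uniformly to $-\infty$ as $|x|\to\infty$ or $t\to T$. So $\Phi$ attains its maximum at some $(t,x,s,y,i)$, and there $(t-s)^2\le C'\eps$ with $C'$ independent of $\eps$.

The sets $\{v-\psi\ge0\}$ and $\{-w-\psi\ge0\}$ are compact. They contain no point at time zero, because $\psi(0,x)>A(1+|x|^2)$. Thus $\Phi>0$ forces $\max(t,s)\ge\tau$, for some $\tau>0$ independent of $\eps$. We may therefore fix $\eps$ so small that
\begin{equation}\label{choice}
t,s\in(0,T)\qquad\text{and}\qquad L_2\eps<2\eta/T^2 .
\end{equation}

\smallskip\noindent
\textbf{Step II.} \emph{Choice of the regime.} Write $v_j=v(t,x,j)$ and $w_j=w(s,y,j)$, and let $J$ be the set of regimes maximizing $v_j-w_j$. Every element of $J$ gives a maximum point of $\Phi$. We show that some $i\in J$ satisfies
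\begin{equation}\label{free}
v(t,x,i)>\Mc v(t,x,i).
\end{equation}
Otherwise, for each $i\in J$ there is $j\ne i$ with
\[
v_j-v_i\ \ge\ c(i,j)\ \ge\ w_j-w_i ,
\]
the second inequality coming from Lemma \ref{Lobst}. In particular $j\in J$. Iterating, we reach a loop of distinct regimes. Summing the first inequality along it shows that its cost is at most zero, contrary to (H3). We fix $i\in J$ satisfying \eqref{free}.

\smallskip\noindent
\textbf{Step III.} \emph{The contradiction.} Given $\kappa>0$, apply fact (A1) of the Appendix to $v(\cdot,i)$ and $w(\cdot,i)$, in the variables $(t,x)$ and $(s,y)$. The spatial blocks $X,Y$ of the resulting matrices satisfy
\begin{equation}\label{matrix}
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\ \le\ D^2_{(x,y)}\varphi+\kappa I .
\end{equation}
As $\Mc v$ is upper semicontinuous, \eqref{free} eventually holds along any sequence $z_k\to(t,x)$ with $v(z_k,i)\to v(t,x,i)$. So the differential inequalities pass to the closed jets:
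\[
\partial_t\varphi+\beta v_i\le H(x,i,D_x\varphi,X),\qquad
-\partial_s\varphi+\beta w_i\ge H(y,i,-D_y\varphi,Y).
\]
Take $u$ attaining the minimum in the second Hamiltonian, use it to bound the first, and subtract. Let $\Sigma$ be the $2d\times d$ matrix with $\sigma(x,i,u)$ stacked above $\sigma(y,i,u)$. By \eqref{matrix}, and then by the definition of $\varphi$ and \eqref{contr},
\begin{align*}
\partial_t\varphi+\partial_s\varphi+\beta(v_i-w_i)
&\le b(x,i,u).D_x\varphi+b(y,i,u).D_y\varphi+\Delta f\\
&\qquad+\tfrac12\tr\big(\Sigma\trans D^2_{(x,y)}\varphi\,\Sigma\big)+\tfrac\kappa2\|\Sigma\|^2\\
&\le\Lc^{i,u}\psi(t,x)+\Lc^{i,u}\psi(s,y)+L_2\eps+\tfrac\kappa2\|\Sigma\|^2 .
\end{align*}
On the left, the derivatives of $(t-s)^2/\eps$ cancel, and $v_i-w_i\ge\psi(t,x)+\psi(s,y)$ because $\Phi>0$. Using \eqref{strict} at both points, we obtain
\[
2\eta/T^2\ \le\ L_2\eps+\tfrac\kappa2\|\Sigma\|^2 .
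\]
The points $x,y$ do not depend on $\kappa$, and $\|\Sigma\|$ is bounded in $u$. Letting $\kappa\to0$ contradicts \eqref{choice}.
\end{proof}

\subsection{Long time asymptotics}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Let $(\lambda,\phi)$ solve \eqref{erg}, with $\phi$ of quadratic growth. Then $\lambda t+\phi(x,i)$ and $V$ both solve \eqref{parb} with $\beta=0$, and their initial values have quadratic growth. Proposition \ref{Pkey}, applied in both orders with $y=x$, gives
\[
|V(T,x,i)-\lambda T-\phi(x,i)|\ \le\ C(1+|x|^2),
\]
with $C$ independent of $T$. Hence $V(T,x,i)/T\to\lambda$. If $(\lambda',\phi')$ is another such pair, the same argument with $\lambda't+\phi'$ in place of $V$ shows that $\lambda'=\lambda$.
\end{proof}

\section{Asymptotic behavior of the elliptic system}\label{S4}

\subsection{Existence and estimates}

\begin{Corollary}\label{Cell}
Let $\beta>0$. If $v$ is a subsolution and $w$ a supersolution of \eqref{ell}, both with quadratic growth, then $v(x,i)-w(y,i)\le K|x-y|$ for all $x,y,i$.
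\end{Corollary}

\begin{proof}
Regarded as constant in time, $v$ and $w$ are a subsolution and a supersolution of \eqref{parb}. Let $t\to\infty$ in \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Uniqueness is Corollary \ref{Cell} with $y=x$. For existence we use Perron's method. Let $\Sc$ be the set of subsolutions of \eqref{ell} with quadratic growth, and let $\bar v(x,i)=\gamma R/\beta+|x|^2$. By \eqref{lyap}, $\beta\bar v\ge\Lc^{i,u}\bar v+|f|$. Since also $c\ge0$, the function $\bar v$ is a supersolution and $-\bar v\in\Sc$. By Corollary \ref{Cell}, the pointwise supremum $v$ of $\Sc$ satisfies $|v|\le\bar v$. Denote by $v^*$ and $v_*$ its upper and lower semicontinuous envelopes.

\smallskip\noindent
\textbf{Step I.} \emph{$v$ is a subsolution.} Fix $i$. Each $w\in\Sc$ has $\Mc w\le\Mc v^*$, so $w(\cdot,i)$ is a subsolution for the scalar operator
\[
G(x,r,p,X)=\min\big\{\beta r-H(x,i,p,X),\ r-\Mc v^*(x,i)\big\},
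\]
which is lower semicontinuous. By (A2), so is $v^*(\cdot,i)$. Thus $v^*\in\Sc$, and $v=v^*$.

\smallskip\noindent
\textbf{Step II.} \emph{$v_*$ is a supersolution.} If not, there are $x_0$, $i$ and a $C^2$ function $\varphi\le v_*(\cdot,i)$, with equality at $x_0$, such that
\begin{equation}\label{bump}
\min\big\{\beta\varphi-H(\cdot,i,D\varphi,D^2\varphi),\ \varphi-\Mc v_*(\cdot,i)\big\}<0
\end{equation}
at $x_0$. Put $\varphi_\delta=\varphi+\delta(\delta^2-|x-x_0|^2)$. Since $\Mc v_*$ is lower semicontinuous, for small $\delta>0$ the function $\varphi_\delta$ satisfies \eqref{bump} on the ball $|x-x_0|\le\delta$. Outside this ball $\varphi_\delta\le v(\cdot,i)$.

Define $\tilde v$ by replacing the component $v(\cdot,i)$ of $v$ with $\max\{v(\cdot,i),\varphi_\delta\}$. Note that $\Mc\tilde v\ge\Mc v\ge\Mc v_*$. A test function touching $\tilde v$ from above at a point where $\tilde v=v$ also touches $v$ from above, and Step I gives the subsolution inequality. At any other point it touches $\varphi_\delta$ from above inside the ball, and \eqref{bump} gives the inequality. So $\tilde v\in\Sc$. Therefore $\varphi_\delta\le v(\cdot,i)$, and $\varphi_\delta\le v_*(\cdot,i)$ by continuity. This is false at $x_0$.

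\smallskip\noindent
\textbf{Step III.} \emph{Estimates.} Corollary \ref{Cell} now gives $v(x,i)-v_*(y,i)\le K|x-y|$. Hence $V^\beta:=v=v_*$ is a solution, and it is $K$-Lipschitz in $x$. The second bound in \eqref{bounds} follows from Lemma \ref{Lobst}, and the third from $|v|\le\bar v$.
\end{proof}

\subsection{Convergence results for $V^\beta$}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Let $\lambda^\beta=\beta V^\beta(0,i_0)$ and $\phi^\beta=V^\beta-V^\beta(0,i_0)$. By \eqref{bounds}, we have $|\lambda^\beta|\le\gamma R$ and $|\phi^\beta(0,i)|\le\hat c$, and $\phi^\beta$ is $K$-Lipschitz in $x$. By the Arzel\`a--Ascoli theorem, every sequence of discount factors tending to zero has a subsequence $\beta_k\searrow0$ along which $\lambda^{\beta_k}\to\lambda$ and $\phi^{\beta_k}\to\phi$ locally uniformly. The limit $\phi$ is $K$-Lipschitz and $\phi(0,i_0)=0$.

For each $i$, the function $\phi^{\beta_k}(\cdot,i)$ is a solution for the scalar operator
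\[
G_k(x,r,p,X)=\min\big\{\lambda^{\beta_k}+\beta_kr-H(x,i,p,X),\ r-\Mc\phi^{\beta_k}(x,i)\big\}.
\]
These operators converge locally uniformly to $\min\{\lambda-H(x,i,p,X),\,r-\Mc\phi(x,i)\}$, so $(\lambda,\phi)$ solves \eqref{erg} by (A3). By part (ii), $\lambda$ does not depend on the sequence. Thus $\lambda^\beta\to\lambda$ as $\beta\to0^+$, and so $\beta V^\beta(x,i)=\lambda^\beta+\beta\phi^\beta(x,i)\to\lambda$ for all $(x,i)$.
\end{proof}

\section*{Appendix: the quoted facts}

The three statements below are from \cite{CIL92}. Functions are real valued on an open set $\Oc\subset\R^N$. Operators $G(z,r,p,X)$ are nondecreasing in $r$ and nonincreasing in $X$. A pair $(p,X)$ belongs to the closed jet $\bar J^{2,+}v(z)$ if $(z,v(z),p,X)$ is a limit of $(z_k,v(z_k),D\varphi_k(z_k),D^2\varphi_k(z_k))$, where $\varphi_k\in C^2$ and $v-\varphi_k$ has a local maximum at $z_k$. The set $\bar J^{2,-}$ is defined with minima.

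\medskip\noindent
{\bf (A1)} \emph{Maximum principle for semicontinuous functions} (Theorem 3.2). Let $v$ and $-w$ be upper semicontinuous, let $\varphi\in C^2(\Oc\times\Oc)$, and suppose that $v(z)-w(z')-\varphi(z,z')$ has a local maximum at $(\hat z,\hat z')$. For every $\kappa>0$ there are symmetric matrices $X,Y$ such that, with derivatives taken at $(\hat z,\hat z')$,
\[
(D_z\varphi,X)\in\bar J^{2,+}v(\hat z),\qquad
(-D_{z'}\varphi,Y)\in\bar J^{2,-}w(\hat z'),\qquad
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le D^2\varphi+\kappa I .
\]

\noindent
{\bf (A2)} \emph{Suprema of subsolutions} (Lemma 4.2). Let $G$ be lower semicontinuous. If the supremum $v$ of a nonempty family of subsolutions of $G=0$ is locally bounded above, then $v^*$ is a subsolution of $G=0$.

\medskip\noindent
{\bf (A3)} \emph{Stability} (Lemma 6.1 and Remark 6.3). Let $G_k$ be continuous and let $v_k$ be a continuous solution of $G_k=0$. If $G_k\to G$ and $v_k\to v$ locally uniformly, then $v$ is a solution of $G=0$.

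\end{document}
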